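\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\can}{{\rm can}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\RHom}{{\rm RHom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\Coker}{{\rm Coker}\,}
\newcommand{\co}{{{\rm co}H}}
\newcommand{\op}{{\rm op}}
\newcommand{\hh}{{\rm h}}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\bf L}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Mm}{\mathcal{M}}

\begin{document}

\title[Complexes of Hopf bimodules]{Derived equivalences induced by complexes of Hopf bimodules}
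\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be faithfully flat $H$-Galois extensions. We prove that a complex of
relative Hopf bimodules is a two-sided tilting complex if and only if its complex of
coinvariants is one. We determine how much flatness is needed to lift Morita
equivalences, and we show that, over a field, all standard derived equivalences can be
lifted precisely when $H$ is connected.
\end{abstract}

\maketitle

\section*{Introduction}
We study how equivalences pass between Hopf-Galois extensions and their bases. Fix a Hopf
algebra $H$, and $H$-Galois extensions $R\subset A$ and $T\subset B$. Three questions
guide the discussion.
\begin{enumerate}
\item How are the derived equivalences between $A$ and $B$ that respect the coactions
related to derived equivalences between $R$ and $T$?
\item Which flatness conditions on $A$ and $B$ are needed for this?
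\item If only $B$ and a derived equivalence between $R$ and $T$ are given, when is there
an extension $A$ to which the equivalence lifts?
\end{enumerate}
For Morita equivalences, the first question was answered by Caenepeel, Crivei, Marcus and
Takeuchi \cite[Theorems 5.7 and 5.9]{CCMT}. They assume that $H$ is projective, that its
antipode is bijective, and that both extensions are faithfully flat. Their main theorem
says that an invertible $(R,T)$-bimodule whose structure extends to the cotensor product
$A\square_HB^\op$ induces an $H$-Morita equivalence between $A$ and $B$. It was applied to
Picard groups in \cite{CM}. Derived versions are known for group graded algebras, by work of
Marcus \cite{Marcus96,Marcus98,Marcus03}, and there are related results for actions of
groups \cite{CR,Hirano} and of categories \cite{Asashiba}. Derived endomorphism rings over
Hopf-Galois extensions, with $H$ finite dimensional, are studied in \cite{HVZ}.

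Our main tool is a structure theorem for Ext groups (Theorem~\ref{th:ext}). It states that
certain Ext groups over $B$ are Hopf modules over $A$, induced from the corresponding Ext
groups over $T$. In Section~\ref{se:3} we deduce the main result, Theorem~\ref{th:main}:
\emph{if $A$ and $B$ are faithfully flat, then a bounded complex of Hopf bimodules is a
two-sided tilting complex over $A$ and $B$ if and only if its coinvariants form a two-sided
tilting complex over $R$ and $T$.} Here $H$ is any flat Hopf algebra over a commutative
ring, and its antipode need not be bijective. The case of invertible bimodules gives
back the theorem of \cite{CCMT}.

Section~\ref{se:4} deals with the second question. For bijective antipode, Morita
equivalences lift if both extensions are flat, and also if one is faithfully flat and the
other is arbitrary. This is optimal: an example shows that flatness of only one extension
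is not enough. The first statement also holds for complexes. So does the second, under a
condition on Tor which is necessary and sufficient.

In the last two sections we work over a field, and we no longer assume that an action of
the cotensor product is given. In Section~\ref{se:5} we answer the third question: a
two-sided tilting complex lifts if and only if the induced complex over $B$ has no
self-extensions. The algebra $A$ is then unique and Galois. For bijective antipode we
characterize when it is faithfully flat, and we obtain a Hopf-Galois form of Rickard's
theorem. In Section~\ref{se:6} we prove that \emph{the Hopf algebras for which liftings
always exist are exactly the connected ones.}

General references are \cite{Mont} for Hopf algebras and \cite{Keller94,Rickard89,Rickard91}
for derived Morita theory.

\section{Preliminary results}\label{se:1}
Let $k$ be a commutative ring, and $H$ a Hopf algebra that is flat as a $k$-module. The
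antipode $S$ is assumed to be bijective only where we say so. We write
$\Delta(h)=h_{(1)}\ot h_{(2)}$, and $\rho(m)=m_{[0]}\ot m_{[1]}$ for right coactions.
The letters $A$ and $B$ denote right $H$-comodule algebras, and
$$R=A^\co,\qquad T=B^\co.$$
We use the categories $\Mm^H$ of right comodules, $\Mm_B^H$ of right relative Hopf modules,
and ${}_A\Mm_B^H$ of Hopf bimodules. An object of the last one is an $(A,B)$-bimodule and a
comodule, with $\rho(amb)=a_{[0]}m_{[0]}b_{[0]}\ot a_{[1]}m_{[1]}b_{[1]}$. These categories
are abelian, and exactness is tested on the underlying $k$-modules.

Consider the maps $\can,\can':B\ot_TB\to B\ot H$,
$$\can(b\ot c)=bc_{[0]}\ot c_{[1]},\qquad \can'(b\ot c)=b_{[0]}c\ot b_{[1]}.$$
$B$ is an \emph{$H$-Galois extension} if $\can$ is bijective. It is called left (faithfully)
flat if it has this property as a left $T$-module, and similarly on the right. If no side
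is named, both are meant. If $S$ is bijective, then $\can$ is bijective if and only if $\can'$
is, and we can interchange left and right by passing to $H^\op$ and $B^\op$. The following
standard result does not need bijectivity of $S$; see \cite{DT,Schneider} and \cite[28.19]{BW}.

\begin{theorem}\label{th:structure}
Let $B$ be a left flat $H$-Galois extension. Then the multiplication map
$N^\co\ot_TB\to N$ is bijective for all $N\in\Mm_B^H$. If $B$ is left faithfully flat, then
$-\ot_TB$ and $(-)^\co$ are inverse equivalences between $\Mm_T$ and $\Mm_B^H$.
\end{theorem}

If $N$ is a right $B$-module, then $N\ot H\in\Mm_B^H$, with action
$(n\ot h)b=nb_{[0]}\ot hb_{[1]}$ and coaction $N\ot\Delta$. We call a comodule
\emph{acyclic} if the higher right derived functors of $(-)^\co:\Mm^H\to\Mm_k$ vanish on it.
The cohomology of a complex $C$ is denoted by $\hh^i(C)$.

\begin{lemma}\label{le:acyclic}
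\begin{enumerate}
\item If $B$ is a left faithfully flat $H$-Galois extension, then every $N\in\Mm_B^H$ is acyclic.
\item Let $C$ be a bounded below complex of acyclic comodules. The natural map
$\hh^i(C^\co)\to\hh^i(C)^\co$ is bijective if all $\hh^j(C)$ are acyclic. It is also bijective
if $\hh^j(C)=0$ for $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The functor $-\ot H:\Mm_k\to\Mm^H$ is exact and preserves injectives, and
$(W\ot H)^\co=W$. Hence every $W\ot H$ is acyclic. The coaction $N\to N\ot H$ is a
monomorphism in $\Mm_B^H$. By iteration, we get a resolution of $N$ in $\Mm_B^H$ by acyclic
comodules. It stays exact after taking coinvariants, by Theorem~\ref{th:structure}.

2) The map is an edge map of the hypercohomology spectral sequence
$({\bf R}^p(-)^\co)(\hh^q(C))\Rightarrow\hh^{p+q}(C^\co)$. This sequence is concentrated in
$p=0$ in the first case, and in $q=i$ in the second.
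\end{proof}

Let $\Dd(T)$ be the unbounded derived category of right $T$-modules, and put
$\Ext^i_T(U,U')=\Hom_{\Dd(T)}(U,U'[i])$. A complex $X$ is \emph{pseudo-coherent} if there is a
quasi-isomorphism $P\to X$, with $P$ a bounded above complex of finitely generated
projective modules. It is \emph{perfect} if $P$ can be chosen bounded, or, equivalently, if
$X$ is compact in $\Dd(T)$. It \emph{generates} if $\Ext^*_T(X,U)=0$ implies $U\cong0$. A
\emph{tilting complex} is a perfect generator $X$ with $\Ext^i_T(X,X)=0$ for $i\neq0$.

For a complex $X$ of $(R,T)$-bimodules, let $\lambda_r$ be left multiplication by $r\in R$.
We call $X$ a \emph{two-sided tilting complex} if it is bounded, it is a perfect generator of
$\Dd(T)$, and $\lambda:R\to\Ext_T^*(X,X)$ is bijective. We need the following facts from
\cite{Keller94,Rickard89,Rickard91}.

\begin{theorem}\label{th:rickard}
\begin{enumerate}
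\item A triangle functor between derived categories of rings is an equivalence if it
preserves coproducts, sends a compact generator $G$ to a compact generator, and is
bijective on all $\Hom(G,G[i])$.
\item A bounded complex $X$ of $(R,T)$-bimodules is a two-sided tilting complex if and only if
$-\lot_RX:\Dd(R)\to\Dd(T)$ is an equivalence.
\item If $k$ is a field, then every tilting complex $P$ is isomorphic in $\Dd(T)$ to a two-sided
tilting complex of $(\Ext^0_T(P,P),T)$-bimodules.
\end{enumerate}
\end{theorem}

\section{A structure theorem for Ext groups}\label{se:2}
With the diagonal coaction, $A\ot B^\op$ is a Hopf bimodule, and
$$\Gamma=(A\ot B^\op)^\co$$
is a subalgebra of $A\ot B^\op$. If $S$ is bijective, then $\Gamma=A\square_HB^\op$, see
\cite[Section 4]{CCMT}. All $\Gamma$-modules are left modules. They are $(R,T)$-bimodules by
restriction of scalars. The functor $(-)^\co:{}_A\Mm_B^H\to{}_\Gamma\Mm$ has the left adjoint
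$$F(X)=(A\ot B^\op)\ot_\Gamma X.$$
The next statement is \cite[Theorem 4.2]{CCMT}, adapted to our hypotheses.

\begin{proposition}\label{pr:bimod}
Let $B$ be a left flat $H$-Galois extension. For every $\Gamma$-module $X$, the map
$X\ot_TB\to F(X)$, $x\ot b\mapsto(1\ot b)\ot x$, is a left $R$-linear isomorphism in $\Mm_B^H$.
If $B$ is left faithfully flat, then $F$ and $(-)^\co$ are inverse equivalences.
\end{proposition}

\begin{proof}
Theorem~\ref{th:structure} gives an isomorphism $\Gamma\ot_TB\to A\ot B^\op$,
$\gamma\ot b\mapsto(1\ot b)\gamma$. It commutes with right multiplication by $\Gamma$, and we
apply $-\ot_\Gamma X$. Under the resulting identification, the unit and counit of the
adjunction are those of Theorem~\ref{th:structure}.
\end{proof}

From now on we identify $F(X)$ with $X\ot_TB$ when $B$ is left flat Galois.

The functor $N\mapsto N\ot H$ on right $B$-modules is exact, and left multiplication by
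$h\in H$ on the second factor is a natural endomorphism of it. Thus $f\in\Ext^i_B(M,N)$ and
$h\in H$ determine an element $f\ot h$ of $\Ext^i_B(M\ot H,N\ot H)$, and
$(f\ot h)\circ(g\ot l)=(f\circ g)\ot hl$. We use this to extend the usual coaction on
rational homomorphisms (cf.\ \cite[Section 4]{CCMT}) to Ext groups.

\begin{proposition}\label{pr:coaction}
Assume that $B$ is left flat. Let $X$ be a bounded pseudo-coherent complex of right
$T$-modules, $M=X\ot_TB$, and $N$ a bounded below complex in $\Mm_B^H$. Then $\Ext^i_B(M,N)$ is
a right $H$-comodule, and $\rho(f)=f_{[0]}\ot f_{[1]}$ is the only element satisfying
\begin{equation}\label{eq:coaction}
\rho_N\circ f=(f_{[0]}\ot f_{[1]})\circ\rho_M.
\end{equation}
Moreover, $\Ext^0_B(M,M)$ is a comodule algebra, and $\Ext^i_B(M,N)$ is a right Hopf module over
it. If $M$ is a complex in ${}_A\Mm_B^H$, then $\lambda:A\to\Ext^0_B(M,M)$ is a comodule algebra map.
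\end{proposition}

\begin{proof}
Choose $P\to X$ as in the definition of pseudo-coherence. Then $P\ot_TB\to M$ is a colinear
quasi-isomorphism, so we may take $X=P$ in order to prove the first assertion. Put
$C=\Hom_T(P,N)$, so that $\hh^i(C)=\Ext^i_B(M,N)$. Each term of $C$ is a finite direct sum of
modules $\Hom_T(P^j,N^l)$. Hence $C\ot H=\Hom_T(P,N\ot H)$, and composition with $\rho_N$ makes
$C$ a complex of comodules. As $H$ is flat, $\hh^i(C)$ is a comodule, and
$$\Ext^i_B(M,N)\ot H\cong\hh^i(C\ot H)=\Ext^i_B(M,N\ot H).$$
The elements $p\ot1$ of $M$ are coinvariant, so this isomorphism sends $f\ot h$ to
$(f\ot h)\circ\rho_M$. By construction it sends $\rho(f)$ to $\rho_N\circ f$. This proves
(\ref{eq:coaction}) and the uniqueness.

For $g\in\Ext^0_B(M,M)$, two applications of (\ref{eq:coaction}) give
$$\rho_N\circ f\circ g=\bigl((f_{[0]}\circ g_{[0]})\ot f_{[1]}g_{[1]}\bigr)\circ\rho_M.$$
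If $M$ consists of Hopf bimodules, then $\rho_M\circ\lambda_a=(\lambda_{a_{[0]}}\ot a_{[1]})\circ\rho_M$.
The other assertions now follow from the uniqueness.
\end{proof}

\begin{theorem}\label{th:ext}
Let $A$ and $B$ be left faithfully flat $H$-Galois extensions. Let $X$ be a bounded complex of
$\Gamma$-modules that is pseudo-coherent over $T$, let $M=F(X)$, and let $U$ be a complex of right
$T$-modules. If $U$ is bounded below, or if $X$ is perfect over $T$, then
$$\Ext^i_T(X,U)\ot_RA\to\Ext^i_B(M,U\ot_TB),\qquad g\ot a\mapsto(g\ot_TB)\circ\lambda_a,$$
is bijective for all $i$.
\end{theorem}

\begin{proof}
Suppose first that $U$ is bounded below. Put $N=U\ot_TB$, and let $C=\Hom_T(P,N)$ be as in
the previous proof. The comodule $\Hom_T(P^j,N^l)$ is a direct summand of a finite power of
$N^l$. It is therefore acyclic, by Lemma~\ref{le:acyclic}(1) applied to $B$. The comodules
$\hh^j(C)$ lie in $\Mm_A^H$ by Proposition~\ref{pr:coaction}, so they are acyclic by the same
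lemma applied to $A$. Since $C^\co=\Hom_T(P,N^\co)=\Hom_T(P,U)$, Lemma~\ref{le:acyclic}(2) shows
that $g\mapsto g\ot_TB$ is an isomorphism
$$\Ext^i_T(X,U)\cong\Ext^i_B(M,N)^\co.$$
It is right $R$-linear, and we conclude by Theorem~\ref{th:structure} for $A$.

If $X$ is perfect and $i$ is fixed, then neither side changes when $U$ is replaced by the
subcomplex of its terms of degree $\geq-n$, for $n$ large.
\end{proof}

\section{Derived equivalences}\label{se:3}
We say that $A$ and $B$ are \emph{$H$-derived equivalent} if some complex in ${}_A\Mm_B^H$ is a
two-sided tilting complex of $(A,B)$-bimodules. By Proposition~\ref{pr:bimod}, the following
theorem applies to every bounded complex $M$ of Hopf bimodules, with $X=M^\co$.

\begin{theorem}\label{th:main}
Let $A$ and $B$ be left faithfully flat $H$-Galois extensions, and let $X$ be a bounded complex
of $\Gamma$-modules. The following statements are equivalent:
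\begin{enumerate}
\item $X$ is a two-sided tilting complex of $(R,T)$-bimodules;
\item $M=F(X)$ is a two-sided tilting complex of $(A,B)$-bimodules.
\end{enumerate}
\end{theorem}

\begin{proof}
If $X$ is pseudo-coherent over $T$, then Theorem~\ref{th:ext} identifies
$\lambda:A\to\Ext^*_B(M,M)$ with
$$\lambda\ot_RA:\ R\ot_RA\to\Ext^*_T(X,X)\ot_RA.$$
By faithful flatness, one of the two maps $\lambda$ is then bijective if and only if the other is.
It remains to show that $X$ is a perfect generator if and only if $M$ is one. One direction is
clear, since $M=X\lot_TB$ and $\Ext^*_B(M,-)=\Ext^*_T(X,-)$. So let $M$ be a perfect generator.

\emph{$X$ is pseudo-coherent.} Suppose that we have a bounded complex $P$ of finitely generated
free modules, in degrees $\geq n$, and a map $P\to X$ whose cone $Z$ has no cohomology in
degrees $\geq n$. For large $n$ we can take $P=0$. The complex $Z\ot_TB$ is perfect and has no
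cohomology in degrees $\geq n$, so $\hh^{n-1}(Z)\ot_TB$ is finitely generated. By faithful
flatness, $\hh^{n-1}(Z)$ is finitely generated. We add to $P$ a finitely generated free term in
degree $n-1$ that kills a set of generators, and continue by descending induction. We obtain
a quasi-isomorphism $P\to X$ of the required kind.

\emph{$X$ is perfect.} Choose $n$ so large that $\hh^j(X)=0$ for $j<-n$, and that
$\Ext^{n+1}_B(M,-)$ vanishes on modules. By Theorem~\ref{th:ext} and faithful flatness of $A$,
the functor $\Ext^{n+1}_T(X,-)$ vanishes on modules. On modules, this functor is $\Ext^1_T(L,-)$, where
$L=\Coker(P^{-n-1}\to P^{-n})$. Hence $L$ is finitely generated projective, and $X$ is
quasi-isomorphic to $L\to P^{-n+1}\to\cdots$.

\emph{$X$ generates.} Theorem~\ref{th:ext} now applies to every complex $U$. If
$\Ext^*_T(X,U)=0$, then $\Ext^*_B(M,U\ot_TB)=0$. So $U\ot_TB$ is exact, and then so is $U$.
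\end{proof}

An \emph{$H$-Morita context} \cite[Definition 5.1]{CCMT} is a Morita context whose bimodules
are Hopf bimodules and whose two pairings are colinear. It is \emph{strict} if the pairings
are bijective.

\begin{lemma}\label{le:context}
Let $B$ be a left flat $H$-Galois extension, $X$ a $\Gamma$-module that is a progenerator over $T$,
and $M=F(X)$. If $\lambda:A\to\End_B(M)$ is bijective, then $M$ is part of a strict $H$-Morita
context connecting $A$ and $B$.
\end{lemma}

\begin{proof}
$M$ is a progenerator over $B$, so $M$ and $N=\Hom_B(M,B)$ form a strict Morita context. For
$f\in N$, formula (\ref{eq:coaction}) reads $\rho(f(m))=f_{[0]}(m_{[0]})\ot f_{[1]}m_{[1]}$. Thus
$N\ot_AM\to B$ is colinear. Multiply this formula on the left by $\rho(b)$, with $b\in B$, or by
$\rho(m')$, with $m'\in M$. The uniqueness in Proposition~\ref{pr:coaction} then shows that
$N\in{}_B\Mm_A^H$, and that $M\ot_BN\to\End_B(M)$ is colinear. Finally, $\lambda$ is colinear.
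\end{proof}

\begin{corollary}\label{co:morita}
Let $A$ and $B$ be left faithfully flat $H$-Galois extensions. A $\Gamma$-module $X$ is an
invertible $(R,T)$-bimodule if and only if $F(X)$ is part of a strict $H$-Morita context.
\end{corollary}

\begin{proof}
If $X$ is invertible, apply Theorem~\ref{th:main} and Lemma~\ref{le:context}. If $F(X)$ is
invertible, then $X$ is a two-sided tilting complex by Theorem~\ref{th:main}, and it is
projective over $T$ by Theorem~\ref{th:ext}. So it is a progenerator with endomorphism ring $R$.
\end{proof}

The main theorem of \cite{CCMT} is stated for right faithfully flat extensions. It follows by
applying Corollary~\ref{co:morita} to the opposite algebras.

Over a field, we can also construct an inverse of $M$ that consists of Hopf bimodules. We
compute $N\lot_AM$ by the bar complex $\bigoplus_{n\geq0}N\ot A[1]^{\ot n}\ot M$. With the diagonal
coaction, this is an associative operation on complexes of Hopf bimodules. It preserves
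quasi-isomorphisms in both variables.

\begin{proposition}\label{pr:inverse}
Let $k$ be a field, and let $X$ and $M$ satisfy the conditions of Theorem~\ref{th:main}.
\begin{enumerate}
\item For every comodule algebra $C$, the functor
$$\Phi_C=-\lot_AM:\ \Dd({}_C\Mm_A^H)\to\Dd({}_C\Mm_B^H)$$ is an equivalence.
\item There is a two-sided tilting complex $N$ in ${}_B\Mm_A^H$ with $N\lot_AM\cong B$ in
$\Dd({}_B\Mm_B^H)$ and $M\lot_BN\cong A$ in $\Dd({}_A\Mm_A^H)$. The complex of $(T,R)$-bimodules
$N^\co$ is an inverse of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Both categories are derived categories of rings, by Proposition~\ref{pr:bimod}. Under
Theorem~\ref{th:structure}, $\Phi_k$ corresponds to the equivalence $-\lot_RX$. The functors that
forget the $C$-action preserve coproducts and detect zero objects. So their left adjoints
$C\ot-$ preserve compact generators. In particular, $C\ot A$ and $\Phi_C(C\ot A)=C\ot\Phi_k(A)$ are
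compact generators. By adjunction, the map induced by $\Phi_C$ on $\Hom(C\ot A,Z)$ is the map
induced by $\Phi_k$ on $\Hom(A,Z)$, and is therefore bijective. Apply Theorem~\ref{th:rickard}(1).

2) Choose $N$ with $\Phi_B(N)\cong B$. Then $\Phi_A(M\lot_BN)\cong M\cong\Phi_A(A)$, hence
$M\lot_BN\cong A$. So $-\lot_BN:\Dd(B)\to\Dd(A)$ is an equivalence. In particular, $N$ has bounded
cohomology, and we can replace it by a bounded truncation. Since $N=N^\co\ot_RA$ and $A$ is left
flat, the natural map $N^\co\lot_RM\to N\lot_AM$ is a quasi-isomorphism of complexes in
${}_T\Mm_B^H$. Taking coinvariants, we find $N^\co\lot_RX\cong T$. In the same way,
$X\lot_TN^\co\cong R$.
\end{proof}

\section{The flatness hypotheses}\label{se:4}
We now weaken the flatness assumptions in the implication $(1)\Rightarrow(2)$ of
Theorem~\ref{th:main}. For a complex $X$ of $\Gamma$-modules, consider
$$\theta:\ A\ot_RX\to F(X),\qquad \theta(a\ot x)=(a\ot1)\ot x,$$
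and let $\theta^{\bf L}$ be its composition with $A\lot_RX\to A\ot_RX$.

\begin{lemma}\label{le:theta}
Let $B$ be a left flat $H$-Galois extension, and $A$ any comodule algebra. Let $X$ be a complex of
$\Gamma$-modules that is a two-sided tilting complex of $(R,T)$-bimodules. Then $M=F(X)$ is a
two-sided tilting complex if and only if $\theta^{\bf L}$ is a quasi-isomorphism. In this case $A$ is
an $H$-Galois extension, and $\Tor^R_i(A,A)=0$ for $i>0$.
\end{lemma}

\begin{proof}
$M=X\lot_TB$ is a perfect generator, and $\lambda$ is the composition
$$A=\Ext^*_R(R,A)\cong\Ext^*_T(X,A\lot_RX)\xrightarrow{\ \theta^{\bf L}\ }\Ext^*_T(X,M)=\Ext^*_B(M,M).$$
Since $X$ generates, $\lambda$ is bijective if and only if $\theta^{\bf L}$ is a quasi-isomorphism.
Assume that this holds. Using $\theta^{\bf L}\ot_TB$ and the map $\can$ of $B$, we get isomorphisms
$$A\lot_RM\cong M\ot_TB\cong M\ot H$$
in $\Dd(B)$. Their composition is induced by $a\ot m\mapsto am_{[0]}\ot m_{[1]}$. Since
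$A\lot_RM=(A\lot_RA)\lot_AM$, we obtain
$$\Tor_i^R(A,A)\cong\Ext_B^{-i}(M,A\lot_RM)\cong\Ext^{-i}_B(M,M\ot H)\cong\Ext_B^{-i}(M,M)\ot H.$$
The last isomorphism is taken from the proof of Proposition~\ref{pr:coaction}. The right hand side
is zero for $i>0$. For $i=0$, the image of $a\ot a'$ in $\Ext^0_B(M,M\ot H)$ is
$(\lambda_{aa'_{[0]}}\ot a'_{[1]})\circ\rho_M$. So the isomorphism is $\can:A\ot_RA\to A\ot H$.
\end{proof}

The second case of the next lemma adapts Schneider's argument for morphisms of Galois
extensions \cite[Remark 3.11]{Schneider}.

\begin{lemma}\label{le:bijective}
Let $S$ be bijective, and let $A$ and $B$ be $H$-Galois extensions. If $A$ is right flat, or if $B$ is
left faithfully flat, then $\theta$ is bijective for every $\Gamma$-module $X$.
\end{lemma}

\begin{proof}
The first case is Proposition~\ref{pr:bimod} for the opposite algebras. For the second, note that
the map $\can'$ of $A$ gives a natural isomorphism
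\begin{equation}\label{eq:can}
A\ot_RN\to N\ot H,\qquad a\ot n\mapsto a_{[0]}n\ot a_{[1]},
\end{equation}
for left $A$-modules $N$. Put $M=X\ot_TB$. The composition
$$A\ot_RM=A\ot_RX\ot_TB\xrightarrow{\ \theta\ot_TB\ }M\ot_TB\xrightarrow{\ X\ot_T\can'\ }M\ot H$$
is (\ref{eq:can}) for $N=M$, and the second arrow is bijective. Hence $\theta\ot_TB$ is bijective,
and so is $\theta$.
\end{proof}

\begin{theorem}\label{th:flatmorita}
Let $A$ and $B$ be $H$-Galois extensions, and $X$ a $\Gamma$-module that is invertible as an
$(R,T)$-bimodule. Then $M=F(X)$ is part of a strict $H$-Morita context in each of the
following cases:
\begin{enumerate}
\item $A$ and $B$ are left flat;
\item $S$ is bijective, and either $B$ is left faithfully flat or $A$ is right faithfully flat.
\end{enumerate}
\end{theorem}

\begin{proof}
1) We have $M^\co=X$, because $X$ is projective over $T$. So the Hopf module
$\End_B(M)=\Hom_T(X,M)\in\Mm_A^H$ has coinvariants $\End_T(X)=R$. Theorem~\ref{th:structure} for
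$A$ shows that $\lambda:A=R\ot_RA\to\End_B(M)$ is bijective. Apply Lemma~\ref{le:context}.

2) By symmetry we may assume that $B$ is left faithfully flat. As $X$ is projective over $R$, we
have $\theta^{\bf L}=\theta$. Apply Lemmas~\ref{le:bijective}, \ref{le:theta} and \ref{le:context}.
\end{proof}

\begin{theorem}\label{th:flatderived}
Let $S$ be bijective, and let $A$ and $B$ be $H$-Galois extensions. Let $X$ be a complex of
$\Gamma$-modules that is a two-sided tilting complex of $(R,T)$-bimodules, and $M=F(X)$.
\begin{enumerate}
\item If $A$ is right flat and $B$ is left flat, then $M$ is a two-sided tilting complex.
\item If $B$ is left faithfully flat, then $M$ is a two-sided tilting complex if and only if
$\Tor_i^R(A,A)=0$ for all $i>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) and the necessity in (2) follow from Lemmas~\ref{le:theta} and \ref{le:bijective}.
Assume that the Tor groups in (2) vanish. For a left $A$-module $N$, we can then compute
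$\Tor^R_*(A,N)$ with a resolution $L\to N$ by free $A$-modules. By (\ref{eq:can}), we have
$A\ot_RL\cong L\ot H$, so $\Tor_i^R(A,N)=0$ for $i>0$. In particular,
$$\Tor_i^R(A,X^j)\ot_TB\cong\Tor^R_i(A,M^j)=0,$$
and therefore $\Tor^R_i(A,X^j)=0$, for all $i>0$ and all $j$. Thus $A\lot_RX\cong A\ot_RX$, and the two
lemmas apply again.
\end{proof}

We do not know whether the condition on Tor in (2) follows from the other assumptions. On the
other hand, neither theorem survives if we only assume that one of the extensions is flat. The
example below is built from the well-known tilting bundle on the minimal resolution of the
quadric cone (cf.\ \cite{KV}), but the verification is direct.

\begin{example}\label{ex:flat}
Let $k$ be a field. There are a commutative Hopf algebra $H$ and $H$-Galois extensions
$A\subset B$ with the following properties: $R=T$, the extension $B$ is flat, the regular bimodule
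$T$ extends to a $\Gamma$-module, and the rings $A$ and $B$ are not Morita equivalent.

Let $C=k[a,b,c,d]/(ad-bc-1)$ be the coordinate ring of ${\rm SL}_2$. Let $H=k[g^{\pm1},y]$ be that
of the upper triangular subgroup: $g$ is grouplike, and $\Delta(y)=g\ot y+y\ot g^{-1}$. Put
$$A=M_2(C[t])\subset B=M_2(C[t^{\pm1}]),$$
with the coaction determined by
\begin{align*}
\rho(a)&=a\ot g,&\rho(b)&=a\ot y+b\ot g^{-1},&\rho(t)&=t\ot g^{-2},\\
\rho(c)&=c\ot g,&\rho(d)&=c\ot y+d\ot g^{-1},&\rho(e_{ij})&=e_{ij}\ot g^{i-j}.
\end{align*}

\emph{Coinvariants.} The elements $f\in C$ with $\rho(f)=f\ot g^m$ are the forms of degree $m$ in
$a$ and $c$. So $T$ is spanned by the elements $ft^ne_{ij}$, with $f$ a form of degree $2n+j-i$.
This degree is negative if $n<0$, hence $R=T$. Since $B\in{}_A\Mm_B^H$, the bimodule $T=B^\co$ is
a $\Gamma$-module.

\emph{$B$ is a flat Galois extension.} The elements $s=a^2t$ and $c^2t$ are central and coinvariant,
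and they generate the unit ideal in the center $C[t^{\pm1}]$ of $B$. It is therefore enough to check
flatness and bijectivity of $\can$ after inverting each of them. We have
$$C[t^{\pm1},s^{-1}]=k[c/a,s^{\pm1}]\ot k[a^{\pm1},b].$$
The first factor is coinvariant, and the second is isomorphic to $H$ as a comodule algebra. The
matrix units $e_{11},ae_{12},a^{-1}e_{21},e_{22}$ are coinvariant. Hence
$B[s^{-1}]\cong T[s^{-1}]\ot H$ as comodule algebras. For $c^2t$, use $a/c$, $c$ and $d$ in place of
$c/a$, $a$ and $b$.

\emph{$A$ is a Galois extension.} Write $O=C[t]$. The map $\can$ is a morphism of $A$-bimodules, and
$Ae_{11}A=A$. So it suffices to show that its corner
$$K=e_{11}A\ot_RAe_{11}\to O\ot H$$
is bijective. We mark the second factor of $O\ot O$ by primes. As an $O\ot O$-module, $K$ is generated
by $u=e_{11}\ot e_{11}$ and $v=e_{12}\ot e_{21}$. For $x\in\{a,c\}$, the elements $xe_{12}$ and
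$xte_{21}$ of $R$ give the relations
$$xv=x'u,\qquad xtu=x't'v.$$
Put $z=da'-bc'$ and $w=ac'-ca'$. The first relation gives $v=(ad-bc)v=zu$ and $wu=0$. The second
then gives $xtu=xz^2t'u$ for $x=a,c$, hence $(t-z^2t')u=0$. We obtain maps
$$(O\ot O)/(w,\,t-z^2t')\to K\to O\ot H,$$
the first of which is surjective. Their composition is induced by $p\ot q\mapsto pq_{[0]}\ot q_{[1]}$,
and it is bijective. Indeed, let $\xi$ and $\xi'$ be the two generic matrices of ${\rm SL}_2$. Then
$(z,w)$ is the first column of $\xi^{-1}\xi'$. The equation $w=0$ says that $\xi^{-1}\xi'$ is upper
triangular, and the second equation then eliminates $t'$. So $K\to O\ot H$ is bijective.

\emph{The centers differ.} The units of $C[t]$ are the nonzero scalars, so together with $0$ they
form a field. This fails in $C[t^{\pm1}]$, where $1+t$ is not a unit. Hence $A$ and $B$ are not
Morita equivalent.
\end{example}

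\begin{remark}
In the implication $(2)\Rightarrow(1)$ of Theorem~\ref{th:main}, faithful flatness cannot be
weakened to flatness. The localization argument above shows that $A'=C[t^{\pm1}]$ is also a flat
$H$-Galois extension. The Hopf bimodule $e_{11}B\in{}_{A'}\Mm_B^H$ is invertible. However, its module
of coinvariants $e_{11}T$ does not generate, because $e_{22}\notin Te_{11}T$.
\end{remark}

\section{Lifting of tilting complexes}\label{se:5}
In this section, $k$ is a field and $B$ is a left faithfully flat $H$-Galois extension of $T$. The
algebra $A$ is no longer given. We start from an algebra $R$ and a two-sided tilting complex $Y$ of
$(R,T)$-bimodules.

\begin{definition}
A \emph{lifting} of $Y$ consists of a comodule algebra $A$ with $A^\co=R$, and a two-sided tilting
complex $M$ in ${}_A\Mm_B^H$ such that $M^\co\cong Y$ in the derived category of $(R,T)$-bimodules.
\end{definition}

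Choose a quasi-isomorphism $P\to Y$, with $P$ a bounded complex of finitely generated projective
right $T$-modules. We identify $R$ with $\Ext^0_T(P,P)$, and put $Q=P\ot_TB$. In the next proof,
Keller's construction of bimodule complexes \cite{Keller93} is carried out in the category of
comodules. For groups, this method is used in \cite{Marcus03} and \cite{CR}.

\begin{theorem}\label{th:lift}
$Y$ has a lifting $(A,M)$ if and only if $\Ext^i_B(Q,Q)=0$ for all $i\neq0$. In this case $A$ is an
$H$-Galois extension of $R$. It is isomorphic to $\Ext^0_B(Q,Q)$, by a comodule algebra isomorphism
that sends $r\in R$ to $r\ot_TB$.
\end{theorem}

\begin{proof}
Let $(A,M)$ be a lifting. We have a quasi-isomorphism $P\to M^\co$ that commutes with the actions of
$R$ in $\Dd(T)$. It induces a colinear quasi-isomorphism $Q\to M$. This gives the vanishing and, by
Proposition~\ref{pr:coaction}, the description of $A$. By Lemma~\ref{le:theta}, $A$ is Galois.

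Conversely, assume that the Ext groups vanish. Let $\Ee=\Hom_B(Q,Q)=\Hom_T(P,Q)$ be the differential
graded endomorphism algebra of $Q$. Proposition~\ref{pr:coaction}, applied to the module
$\bigoplus_jP^j$, shows that the multiplication of $\Ee$ and its action on $Q$ are colinear. The
differential is colinear as well. Put $A=\hh^0(\Ee)$. As in the proof of Theorem~\ref{th:ext}, the
terms of $\Ee$ are acyclic comodules. So Lemma~\ref{le:acyclic}(2) gives
$$A^\co=\hh^0(\Ee^\co)=\Ext^0_T(P,P)=R.$$
Let $\Ee'\subset\Ee$ be spanned by the elements of negative degree and the cycles of degree $0$. The
projection $\pi:\Ee'\to A$ is a quasi-isomorphism of differential graded comodule algebras. With the
diagonal coaction, the bar complex
$$M'=A\lot_{\Ee'}Q=\bigoplus_{n\geq0}A\ot\Ee'[1]^{\ot n}\ot Q$$
is a complex in ${}_A\Mm_B^H$. The map $\iota:Q\to M'$, $q\mapsto1\ot q$, is $B$-linear and colinear.
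It is a quasi-isomorphism, being the composition of $Q\to\Ee'\lot_{\Ee'}Q$ and $\pi\lot_{\Ee'}Q$.

Let $e\in\Ee$ be a cycle of degree $0$. Up to sign, $q\mapsto1\ot e\ot q$ is a $B$-linear homotopy
between $\iota\circ e$ and $\lambda_{\pi(e)}\circ\iota$. Hence $\lambda:A\to\Ext^*_B(M',M')$ is bijective.
Since $Q$ is a perfect generator, a bounded truncation $M$ quasi-isomorphic to $M'$ is a two-sided
tilting complex.

If $e$ is coinvariant, then the homotopy is colinear. So $\iota$ induces an isomorphism
$Y\cong M^\co$ in $\Dd(T)$ that commutes with the actions of $R$. It follows that the cohomology of
$\RHom_T(Y,M^\co)$ is the regular $R$-bimodule, placed in degree $0$. The evaluation map now gives
$$Y\cong\RHom_T(Y,M^\co)\lot_RY\cong M^\co$$
in the derived category of $(R,T)$-bimodules.
\end{proof}

For $V\in\Mm^H$ and $N\in\Mm_B^H$, we regard $V\ot N$ as a Hopf module, with the diagonal coaction and
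with $B$ acting on $N$. Consider the $T$-bimodule $B_V=(V\ot B)^\co$. Since the terms of $P$ are
projective, we have $(V\ot Q)^\co=P\ot_TB_V$. If $H$ is a group algebra and $V$ is simple, then $B_V$
is a homogeneous component of $B$, and (3) below is the kind of invariance condition used in
\cite{Marcus03}.

\begin{theorem}\label{th:stable}
Assume that $S$ is bijective. The following statements are equivalent:
\begin{enumerate}
\item $Y$ has a lifting $(A,M)$ with $A$ left faithfully flat over $R$;
\item $\Ext^i_T(P,P\ot_TB_V)=0$ for all $i>0$ and all simple comodules $V$;
\item for every finite dimensional comodule $V$, the complex $P\ot_TB_V$ is a direct summand, in
$\Dd(T)$, of a finite direct sum of copies of $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $[Z,Z']^i$ for the morphisms $Z\to Z'[i]$ in a derived category of Hopf modules. Then
$[Q,Z]^i=\hh^i(\Hom_T(P,Z^\co))$, and the group in (2) is $[Q,V\ot Q]^i$. Since $S$ is bijective, a
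finite dimensional comodule $V$ has a left and a right dual. So $V\ot-$ has a left adjoint $V'\ot-$
and a right adjoint $V''\ot-$, with $V'$ and $V''$ finite dimensional. In particular, it preserves
compact objects.

$(1)\Rightarrow(2)$. The equivalence $\Phi_k$ of Proposition~\ref{pr:inverse} commutes with $V\ot-$, and
it sends $A$ to $Q$. So $[Q,V\ot Q]^i\cong[A,V\ot A]^i$. This is zero for $i>0$, because $A$ is
projective in $\Mm_A^H$.

$(2)\Rightarrow(3)$. By induction on the length, (2) holds for all finite dimensional $V$. Hence also
$[V\ot Q,Q]^i=[Q,V''\ot Q]^i=0$ for $i>0$. Under the equivalences
$\Dd(R)\simeq\Dd(T)\simeq\Dd(\Mm_B^H)$, the object $Q$ corresponds to $R$. Thus $V\ot Q$ corresponds to a
complex $Z$ of finitely generated projective modules, in degrees $-n,\dots,0$, with $\Ext^i_R(Z,R)=0$
for $i>0$. If $n>0$, then the projection $Z\to Z^{-n}[n]$ is homotopic to zero. So
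$Z^{-n}\to Z^{-n+1}$ is a split monomorphism, and we can lower $n$. Hence $Z$ is isomorphic to a
finitely generated projective module, which is (3).

$(3)\Rightarrow(1)$. For a right $R$-module $U$, put $N_U=(U\lot_RY)\ot_TB$. Let $i\neq0$. Then
$[Q,N_U]^i=\Ext^i_R(R,U)=0$. By (3),
$$[Q,V\ot N_U]^i=[V'\ot Q,N_U]^i=0$$
for all finite dimensional $V$. The left hand side commutes with directed unions in $V$, so it also
vanishes for $V=H$. For $N\in\Mm_B^H$, the map $\varepsilon\ot N:(H\ot N)^\co\to N$ is a natural
isomorphism of $T$-modules, with inverse $n\mapsto S^{-1}(n_{[1]})\ot n_{[0]}$. We conclude that
$$\Ext^i_B(Q,N_U)=\Ext^i_T(P,N_U)=0\qquad(i\neq0).$$
For $U=R$, this gives a lifting $(A,M)$, by Theorem~\ref{th:lift}. For general $U$, we then have
$N_U\cong(U\lot_RA)\lot_AM$ in $\Dd(B)$. Hence $\Tor_i^R(U,A)\cong\Ext_B^{-i}(M,N_U)=0$ for $i>0$, and $A$
is left flat. If $U\ot_RA=0$, then $N_U\cong0$. So $U\lot_RY\cong0$, and $U=0$.
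\end{proof}

We can now state the Hopf-Galois form of Rickard's theorem. Its last condition involves no action
on the level of complexes. It is a derived counterpart of the colinear equivalences of
\cite[Section 8]{CCMT}.

\begin{corollary}\label{co:rickard}
Let $S$ be bijective, and let $A$ and $B$ be left faithfully flat $H$-Galois extensions. The following
statements are equivalent:
\begin{enumerate}
\item $A$ and $B$ are $H$-derived equivalent;
\item some complex of $A\square_HB^\op$-modules is a two-sided tilting complex of $(R,T)$-bimodules;
\item there is a tilting complex $P$ over $T$ such that $P\ot_TB$ is a tilting complex over $B$,
whose endomorphism algebra is isomorphic to $A$ as a comodule algebra;
\item there is a triangle equivalence $\Psi:\Dd(\Mm_A^H)\to\Dd(\Mm_B^H)$, together with isomorphisms
$\Psi(V\ot Z)\cong V\ot\Psi(Z)$ that are natural in $V\in\Mm^H$ and $Z$, and compatible with the
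associativity and unit constraints.
\end{enumerate}
\end{corollary}

\begin{proof}
$(1)\Leftrightarrow(2)$ is Theorem~\ref{th:main}. Then $(1)\Leftrightarrow(3)$ follows from
Theorems~\ref{th:lift} and \ref{th:rickard}(3). For $(1)\Rightarrow(4)$, take $\Psi=\Phi_k$.

Assume (4). Then $\Psi(A)\cong Q=P\ot_TB$ for a tilting complex $P$ over $T$, and
$[Q,V\ot Q]^i\cong[A,V\ot A]^i=0$ for $i>0$. Theorems~\ref{th:rickard}(3) and \ref{th:stable} provide a
lifting $(A',M')$, with $A'$ a left faithfully flat Galois extension. We compose $\Psi$ with an inverse
of $-\lot_{A'}M'$. This gives an equivalence $\Dd(\Mm_A^H)\to\Dd(\Mm_{A'}^H)$ that has the properties in
(4) and sends $A$ to $A'$.

We now recover $A$ as an internal endomorphism algebra, as in \cite{Ostrik}. We have bijections
$$\Hom^H(V,A)=[V\ot A,A]^0\cong[V\ot A',A']^0=\Hom^H(V,A'),$$
natural in $V$. By Yoneda's lemma they come from a colinear isomorphism $\phi:A\to A'$. They also
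respect the operation that sends $f:V\ot A\to A$ and $g:W\ot A\to A$ to $f\circ(V\ot g)$. In terms of
maps $V\to A$ and $W\to A$, this operation is the product $v\ot w\mapsto f(v)g(w)$. Taking both maps
to be the identity of $A$, we see that $\phi$ is multiplicative. So $A\cong A'$, and (1) follows.
\end{proof}

\section{Application to connected Hopf algebras}\label{se:6}
Let $k$ be a field. Recall that $H$ is \emph{connected} if its coradical is $k1$, that is, if every simple
comodule is trivial. Examples are enveloping algebras, restricted enveloping algebras, and
coordinate rings of unipotent group schemes. The implication $(1)\Rightarrow(2)$ below is analogous to
the invariance of tilting complexes under connected groups of automorphisms \cite{HZS}. The proof of
the converse uses tilting modules in a category of morphisms, a device that appears in \cite{MS}.

\begin{theorem}\label{th:connected}
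For a Hopf algebra $H$ over a field, the following statements are equivalent:
\begin{enumerate}
\item $H$ is connected;
\item for every left faithfully flat $H$-Galois extension $T\subset B$ and every algebra $R$, every
two-sided tilting complex of $(R,T)$-bimodules has a lifting $(A,M)$, with $A$ a left faithfully flat
$H$-Galois extension;
\item for every left faithfully flat $H$-Galois extension $T\subset B$, the functor $-\ot_TB$ preserves
tilting complexes.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The antipode is bijective by \cite[5.2.11]{Mont}. The only simple comodule is $k$,
and $B_k=T$. So condition (2) of Theorem~\ref{th:stable} holds.

$(2)\Rightarrow(3)$ follows from Theorems~\ref{th:rickard}(3) and \ref{th:lift}.

$(3)\Rightarrow(1)$. Assume that $H$ is not connected. The injective hull of $k1$ is then a proper direct
summand of the right comodule $H$. So there is a colinear projection $p\neq0$ of $H$ with $p(1)=0$. Put
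$e=\varepsilon\circ p$. Then $p(h)=e(h_{(1)})h_{(2)}$, so $e$ is a nonzero idempotent of $H^*$, and $e(1)=0$.

Choose a vector space $W\neq0$ with $W\ot H\cong W$. Let $\Lambda$ be its endomorphism algebra, acting on
the right. The convolution algebra $T_0=\Hom(H,\Lambda)$ is a left $H$-module algebra, with
$(h\cdot f)(l)=f(lh)$. It contains $H^*$ and $\Lambda$ as commuting subalgebras. Under the identification
$T_0=\Hom(W\ot H,W)$, let $y\in T_0$ correspond to a bijection. Then $T_0=y\Lambda$, and therefore
$$J:=T_0eT_0=y\Lambda eT_0=yeT_0.$$
The algebra map $\sigma:T_0\to\Lambda$, $\sigma(f)=f(1)$, kills $e$. So it kills $J$.

Let $T$ be the algebra of upper triangular $2\times2$ matrices over $T_0$, with $H$ acting on the entries.
The smash product $B=T\#H$ is an $H$-Galois extension, and it is free as a left $T$-module. Right
$T$-modules are morphisms $u:U_1\to U_2$ of right $T_0$-modules. If $L$ is a projective $T_0$-module, then
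$(0\to L)$ and $(L\xrightarrow{1}L)$ are projective, and $T=(T_0\xrightarrow{1}T_0)\oplus(0\to T_0)$. Define
$$P=(T_0\xrightarrow{1}T_0)\oplus P_1\oplus P_2,\qquad P_1=(eT_0\to0),\qquad P_2=(eT_0\xrightarrow{y}T_0).$$
We have exact sequences
\begin{gather*}
0\to(0\to eT_0)\to(eT_0\xrightarrow{1}eT_0)\to P_1\to0,\\
0\to(0\to T_0)\to P_2\to P_1\to0.
\end{gather*}
They show that $P$ is a perfect generator of projective dimension at most $1$. They also show that
$$\Ext^1_T(P_1,u)=(\Coker u)e,$$
and that $\Ext^1_T(P_2,u)$ is a quotient of this group. Viewed as a morphism, $P$ has cokernel $T_0/J$,
and $(T_0/J)e=0$. Hence $\Ext^1_T(P,P)=0$, and $P$ is a tilting complex.

The $T$-module $Q=P\ot_TB$ has cokernel $(T_0/J)\ot H$. In this module,
$$(\overline1\ot h)e=\overline{h_{(1)}\cdot e}\ot h_{(2)}.$$
The map $\sigma\ot\varepsilon$ sends this element to $e(h)1_\Lambda$, which is nonzero for some $h$. So
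$\Ext^1_B(Q,Q)=\Ext^1_T(P,Q)\neq0$, and (3) fails.
\end{proof}

\begin{corollary}\label{co:bijection}
Let $H$ be connected. A two-sided tilting complex $Y$ of $(R,T)$-bimodules induces a bijection between
the isomorphism classes of left faithfully flat $H$-Galois extensions of $T$ and those of $R$.
Corresponding extensions are $H$-derived equivalent.
\end{corollary}

\begin{proof}
Send $B$ to the algebra $A$ in a lifting of $Y$. It exists by Theorem~\ref{th:connected}, and it is unique
by Theorem~\ref{th:lift}. An inverse $Y^{-1}$ of $Y$ gives a map in the other direction. With $N$ as in
Proposition~\ref{pr:inverse}(2), the pair $(B,N)$ is a lifting of $Y^{-1}$. So the second map sends $A$ back
to $B$. By symmetry, the two maps are mutually inverse.
\end{proof}

\begin{example}
Take $H=k[x]$, with $x$ primitive. A left faithfully flat $H$-Galois extension $A$ is an injective
comodule, by \cite[Theorem I]{Schneider}. So it contains an element $x'$ with $\rho(x')=x'\ot1+1\ot x$. This
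gives a comodule algebra map $H\to A$, and $A$ is a smash product $R\#H$. Consequently, if $R$ and $T$ are
derived equivalent $k$-algebras, then every differential operator ring $T[x;\delta]$, with $\delta$ a
$k$-linear derivation, is derived equivalent to a differential operator ring $R[x;\delta']$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Asashiba}
H. Asashiba, Derived equivalences of actions of a category, {\sl Appl. Categ. Structures} {\bf 21} (2013), 811--836.

\bibitem{BW}
T. Brzezi\'nski and R. Wisbauer, ``Corings and comodules'', Cambridge University Press, Cambridge, 2003.

\bibitem{CCMT}
S. Caenepeel, S. Crivei, A. Marcus and M. Takeuchi, Morita equivalences induced by bimodules over
Hopf-Galois extensions, {\sl J. Algebra} {\bf 314} (2007), 267--302; arXiv:math/0608572.

\bibitem{CM}
S. Caenepeel and A. Marcus, Hopf-Galois extensions and an exact sequence for $H$-Picard groups,
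{\sl J. Algebra} {\bf 323} (2010), 622--657; arXiv:0812.1691.

\bibitem{CR}
D. A. Craven and R. Rouquier, Perverse equivalences and Brou\'e's conjecture, {\sl Adv. Math.} {\bf 248}
(2013), 1--58; arXiv:1010.1378.

\bibitem{DT}
Y. Doi and M. Takeuchi, Hopf-Galois extensions of algebras, the Miyashita-Ulbrich action, and Azumaya
algebras, {\sl J. Algebra} {\bf 121} (1989), 488--516.

\bibitem{HVZ}
J.-W. He, F. Van Oystaeyen and Y. Zhang, Derived $H$-module endomorphism rings, arXiv:1007.4975.

\bibitem{Hirano}
Y. Hirano, Equivariant tilting modules, Pfaffian varieties and noncommutative matrix factorizations,
arXiv:2009.12785.

\bibitem{HZS}
B. Huisgen-Zimmermann and M. Saor\'{\i}n, Geometry of chain complexes and outer automorphisms under
derived equivalence, {\sl Trans. Amer. Math. Soc.} {\bf 353} (2001), 4757--4777.

\bibitem{KV}
M. Kapranov and E. Vasserot, Kleinian singularities, derived categories and Hall algebras,
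{\sl Math. Ann.} {\bf 316} (2000), 565--576.

\bibitem{Keller93}
B. Keller, A remark on tilting theory and DG algebras, {\sl Manuscripta Math.} {\bf 79} (1993), 247--252.

\bibitem{Keller94}
B. Keller, Deriving DG categories, {\sl Ann. Sci. \'Ecole Norm. Sup.} {\bf 27} (1994), 63--102.

\bibitem{Marcus96}
A. Marcus, On equivalences between blocks of group algebras: reduction to the simple components,
{\sl J. Algebra} {\bf 184} (1996), 372--396.

\bibitem{Marcus98}
A. Marcus, Equivalences induced by graded bimodules, {\sl Comm. Algebra} {\bf 26} (1998), 713--731.

\bibitem{Marcus03}
A. Marcus, Tilting complexes for group graded algebras, {\sl J. Group Theory} {\bf 6} (2003), 175--193.

\bibitem{MS}
F. Marks and J. \v{S}\v{t}ov\'{\i}\v{c}ek, Universal localizations via silting, {\sl Proc. Roy. Soc.
Edinburgh Sect. A} {\bf 149} (2019), 511--532.

\bibitem{Mont}
S. Montgomery, ``Hopf algebras and their actions on rings'', American Mathematical Society, Providence, 1993.

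\bibitem{Ostrik}
V. Ostrik, Module categories, weak Hopf algebras and modular invariants, {\sl Transform. Groups} {\bf 8}
(2003), 177--206.

\bibitem{Rickard89}
J. Rickard, Morita theory for derived categories, {\sl J. London Math. Soc.} {\bf 39} (1989), 436--456.

\bibitem{Rickard91}
J. Rickard, Derived equivalences as derived functors, {\sl J. London Math. Soc.} {\bf 43} (1991), 37--48.

\bibitem{Schneider}
H.-J. Schneider, Principal homogeneous spaces for arbitrary Hopf algebras, {\sl Israel J. Math.} {\bf 72}
(1990), 167--195.
\end{thebibliography}
\end{document}
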